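\documentclass[11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nsg}{\trianglelefteq}

\begin{document}

\begin{frontmatter}

\title{Abelian quotients and the largest orbit sizes of linear groups of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

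\begin{abstract}
Let a finite nonabelian group $G$ act faithfully on a finite module $V$, where either $V$ is completely reducible, possibly of mixed characteristic, or $V$ has characteristic $s$ and $O_s(G)=1$. Write $M$ for the size of a largest orbit and $p$ for the least prime dividing $|G:Z(G)|$. We show that $|G:G'|\le M/p$, apart from explicit exceptions built from nine small linear groups, for which $|G:G'|$ equals $M$, $2M/3$ or $3M/7$. Keller had treated completely reducible groups of odd order. It follows that $|G:G'|<M$ implies $|G:G'|\le 2M/3$, and this is sharp. We also determine when $|G:G'|=M/p$, except when $p=2$ and $G$ is nilpotent.
\end{abstract}

\begin{keyword}
Finite linear groups \sep largest orbits \sep abelian quotients \sep generalized Fitting subgroup
\MSC[2020] 20C20 \sep 20D10
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A completely reducible abelian linear group has a regular orbit, and a version of this fact holds for all finite groups. If $G$ acts faithfully and completely reducibly on a finite module $V$, with largest orbit of size $M$, then
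\[
|G:G'|\le M
\]
by a theorem of Keller and Yang \cite{KY16,KY20}. \c{C}\i{}narc\i{} and Keller \cite{CK24b} found all cases of equality. They are direct products of abelian groups and of copies of three small $2$-groups.

For nonabelian groups of odd order, Keller \cite[Theorem A]{Ke26} recently improved the bound to $M/p$, where $p$ is the least prime dividing $|G|$, with two exceptions up to abelian direct factors. In \cite[Section 9]{Ke26} he asks what the best bound is for groups of even order, whether complete reducibility can be weakened to $O_s(G)=1$ in characteristic $s$, and when $M/p$ is attained by a group of odd order. We answer these three questions. In particular, we show that the bound $M/p$ needs neither odd order, nor solvability, nor complete reducibility, once the list of exceptions is enlarged.

Let $V$ be a finite faithful $G$-module, possibly of mixed characteristic. We call the pair $(G,V)$ \emph{admissible} if $V$ is completely reducible as a module for the Fitting subgroup $F(G)$. This holds if $V$ is completely reducible for $G$. If $V$ has characteristic $s$, it is equivalent to $O_s(G)=1$.

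The exceptions are made from three families of irreducible linear groups:
\begin{itemize}
\item[$\cE_1$:] $D_8$ on $V(2,3)$, \ $D_8\circ C_4$ on $V(2,5)$, \ $D_8\circ Q_8$ on $V(4,3)$;
\item[$\cE_2$:] $S_3$ on $V(2,2)$, \ $S_3\times C_3$ on $V(2,4)$, \ $S_3\times C_2$ on $V(2,5)$, \ $S_3\times C_6$ on $V(2,7)$;
\item[$\cE_3$:] $C_7\rtimes C_3$ on $V(3,2)$, \ $(C_7\rtimes C_3)\times C_3$ on $V(3,4)$.
\end{itemize}
The cyclic direct and central factors act by scalars. The family $\cE_1$ comes from \cite{CK24b} and $\cE_3$ from \cite{Ke26}. These nine groups, together with the monomial groups $C_2\wr C_3$ on $V(3,3)$ and $C_3\wr C_3$ on $V(3,4)$, will be called \emph{basic}. An admissible pair $(G,V)$ \emph{has type} $(D_1,\ldots,D_k)$ if
\[
G=(D_1\times\cdots\times D_k)Z(G)\qquad\text{and}\qquad V=U_1\oplus\cdots\oplus U_k\oplus V_0,
\]
where $D_i$ acts as a basic group on $U_i$ and trivially on the other summands.

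\begin{mainthm}\label{thmA}
Let $(G,V)$ be an admissible pair, where $G$ is any finite nonabelian group. Let $p$ be the least prime dividing $|G:Z(G)|$ and let $M$ be the size of a largest $G$-orbit on $V$. Then
\[
|G:G'|\le\frac Mp,
\]
except in the following cases.
\begin{itemize}
\item[(a)] $(G,V)$ has type $(D_1,\ldots,D_k)$ with $k\ge1$ and all $D_i\in\cE_1$. Here $p=2$ and $|G:G'|=M$.
\item[(b)] $(G,V)$ has type $(D,D_1,\ldots,D_k)$ with $D\in\cE_2$, $k\ge0$ and all $D_i\in\cE_1$. Here $p=2$ and $|G:G'|=\frac23M$.
\item[(c)] $(G,V)$ has type $(D)$ with $D\in\cE_3$. Here $p=3$ and $|G:G'|=\frac37M$.
\end{itemize}
\end{mainthm}

We call the pairs in (a)--(c) \emph{exceptional}. Our prime $p$ is at least the least prime divisor of $|G|$, so Theorem~\ref{thmA} contains the bound of \cite{Ke26}. No exceptional pair has $|G||V|$ odd, which gives a positive answer to \cite[Question 9.3]{Ke26}. The problem on groups of even order at the end of \cite{Ke26} has the following solution.

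\begin{maincor}\label{corB}
For every admissible pair $(G,V)$, the quotient $M/|G:G'|$ is $1$, $3/2$, or at least $2$. If $G$ is nonabelian and has no direct factor $D_8$, $D_8\circ C_4$ or $D_8\circ Q_8$, then
\[
|G:G'|\le\frac23M,
\]
with equality exactly for the pairs of type $(D)$ with $D\in\cE_2$.
\end{maincor}

The proof also shows when the bound of Theorem~\ref{thmA} is attained.

\begin{mainthm}\label{thmC}
Let $G$, $V$, $p$ and $M$ be as in Theorem~\ref{thmA}.
\begin{itemize}
\item[(a)] Let $p$ be odd. Then $|G:G'|=M/p$ if and only if either $|G'|=p$, or $p=3$ and $(G,V)$ has type $(C_3\wr C_3)$. In both cases $G$ is nilpotent.
\item[(b)] Let $p=2$ and let $G$ be non-nilpotent. Then $|G:G'|=M/2$ if and only if $(G,V)$ has type $(C_2\wr C_3,D_1,\ldots,D_k)$ with $k\ge0$ and all $D_i\in\cE_1$.
\end{itemize}
\end{mainthm}

Part (a) answers both parts of \cite[Question 9.1]{Ke26} affirmatively. Completely reducible modules with $|G||V|$ odd were treated in \cite[Theorem C]{Ke26}. The one case of equality that we do not classify is that of nilpotent groups with $p=2$. It reduces to $2$-groups (Proposition~\ref{nilpotent}), where there are indecomposable examples with arbitrarily large commutator subgroup (Example~\ref{ex:two}).

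As in \cite{Ke26}, the proof compares the orbits of $G$ with those of $F(G)$. Three further ingredients make this work in general. If $G$ has a component, primitive idempotents give a vector which lies in a largest $F(G)$-orbit and is moved by every component, and this forces $M\ge\frac94|G:G'|$ (Section~\ref{sec:comp}). If $G$ has no component, a quantitative form of an inequality of Keller and Yang lets us apply Theorem~\ref{thmA} inductively to $G/F(G)$, acting on chief factors of $G$. In the critical case this quotient is then abelian or $S_3$, and the groups can be listed (Section~\ref{sec:inv}). Finally, equality for $p$-groups of odd order is decided by a direct count in a monomial representation (Section~\ref{sec:nil}). The classification of finite simple groups enters through the results we quote.

All groups and modules are finite, and groups act from the right. Modules are regarded over prime fields, which affects neither orbits nor complete reducibility. We write $V(n,q)=\GF(q)^n$ and $V^\#=V\setminus\{0\}$. For a faithful $G$-module $V$, we let $M(G,V)$ be the size of a largest orbit and, following \cite{Ke26}, put
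\[
\rho(G,V)=\frac{M(G,V)}{|G:G'|}=\frac{|G'|}{\min_{v\in V}|C_G(v)|}.
\]
A group is \emph{$p$-rough} if its order has no prime divisor smaller than $p$. The condition that $G/Z(G)$ be $p$-rough passes to subgroups and quotients of $G$, and by Schur's theorem it implies that $G'$ is $p$-rough. Admissibility passes to normal subgroups by Clifford's theorem. The product of the components of $G$ is denoted by $E(G)$.

\section{Auxiliary results}\label{sec:aux}

We first state three known theorems.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 2.3]{KY20}}]\label{KY}
Let $G$ be a finite group.
\begin{itemize}
\item[(a)] If $V$ is a faithful completely reducible $G$-module, possibly of mixed characteristic, then $\rho(G,V)\ge1$.
\item[(b)] If $C=C_G(E(G)/Z(E(G)))$, then $|C:C'|\le|F(G):F(G)'|$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorems A and B]{CK24b}; see \cite[Section 1]{Ke26}}]\label{CK}
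Let $G$ be nonabelian and let $V$ be a faithful completely reducible $G$-module, possibly of mixed characteristic, with $\rho(G,V)=1$. Then $(G,V)$ has type $(D_1,\ldots,D_k)$ with all $D_i\in\cE_1$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1]{Gl83}}]\label{Gluck}
A permutation group of odd order on a finite set $\Omega$ has a regular orbit on the subsets of $\Omega$.
\end{theorem}

For $N\nsg G$ and $\bar G=G/N$ we shall often use
\begin{equation}\label{quot}
|G:G'|=|\bar G:\bar G'|\cdot|N:N\cap G'|\le|\bar G:\bar G'|\cdot|N:N'|.
\end{equation}
The next lemma is taken from the proof of \cite[Theorem 6.2]{Ke26}.

\begin{lemma}\label{product}
Let the faithful $G$-module $V$ be the direct sum of submodules $U$ and $W$. Put $C=C_G(U)$ and $\bar G=G/C$. Then
\[
\rho(G,V)\ge\rho(\bar G,U)\cdot\rho(C,W)\cdot|C\cap G':C'|.
\]
\end{lemma}

\begin{proof}
For $u\in U$ and $w\in W$ we have $|(u+w)^G|=|u^G|\,|w^{C_G(u)}|\ge|u^G|\,|w^C|$. Now use the equality in \eqref{quot}.
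\end{proof}

Let an abelian group $A$ act faithfully and completely reducibly on $V$, with homogeneous components $V_1,\ldots,V_t$. By Schur's lemma, $A$ generates a field $E_j$ of endomorphisms of $V_j$. Hence $C_A(v_j)=C_A(V_j)$ for all $v_j\in V_j^\#$. We call a vector \emph{full} if all its components are nonzero. Full vectors lie in regular $A$-orbits.

\begin{lemma}\label{abelian}
In this situation, let $g\in\Aut(V)$ centralize $A$ and stabilize every regular $A$-orbit. Then $g\in A$.
\end{lemma}

\begin{proof}
The map $g$ leaves each $V_j$ invariant and is $E_j$-linear on it. Each $v_j\in V_j^\#$ is a component of a full vector, so $v_jg\in v_jE_j$. Thus $g$ is a scalar on each $V_j$. Take a full vector $v$ and $a\in A$ with $vg=va$. Then $ga^{-1}$ is a scalar with a nonzero fixed vector on each $V_j$, so $g=a$.
\end{proof}

We need the following quantitative form of \cite[Theorem 2.2]{KY20}.

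\begin{lemma}\label{fitting}
Suppose that $E(G)=1$ and $F=F(G)<G$, and put $X=G/F$. Let $W$ be the direct sum of the factors of a $G$-chief series from $F'$ to $[F,G]$. Then $W$ is a faithful completely reducible $X$-module, and
\[
\frac{|F:F'|}{|G:G'|}\ge\frac{|W|}{|X:X'|}>\rho(X,W)\ge1.
\]
\end{lemma}

\begin{proof}
The group $N=C_G(W)$ contains $F$. It also centralizes $F/[F,G]$, so it centralizes all factors of a series of $F/F'$. For each prime $q$, the $q'$-elements of $N$ therefore centralize $O_q(G)/O_q(G)'$, and hence $O_q(G)$. So $N$ induces a $q$-group on $O_q(G)$. It follows that $F$ lies in the hypercenter of $N$ and that $N/C_N(F)$ is nilpotent. Since $E(G)=1$, we have $C_N(F)\le F$. Hence $N$ is nilpotent and $N=F$, which proves the first claim.

By \eqref{quot},
\[
|G:G'|\le|X:X'|\cdot|F:[F,G]|=|X:X'|\cdot|F:F'|/|W|.
\]
Finally, $M(X,W)<|W|$ because $W\ne0$, and Theorem~\ref{KY}(a) gives the last inequality.
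\end{proof}

\section{The basic groups}\label{sec:basic}

Let $D$ be a basic group on $U=V(n,q)$. Its centralizer in $\Aut(U)$ is the group of scalars $\GF(q)^\times$. Let $\hat D$ be the product of $D$ and this centralizer. Then $\hat D=D$, except for $D=S_3\times C_2$ on $V(2,5)$, where $\hat D=S_3\times C_4$. Put $c(D)=\min_{u\in U}|C_D(u)|$.

\begin{lemma}\label{exc}
Let $D$ be a basic group on $U$.
\begin{itemize}
\item[(a)] The pair $(|D'|,c(D))$ is $(2,2)$, $(3,2)$ or $(7,3)$ for $D$ in $\cE_1$, $\cE_2$ or $\cE_3$, respectively. It is $(p^2,p)$ for $D=C_p\wr C_3$.
\item[(b)] We have $C_{\hat D}(u)=C_D(u)$ for all $u\in U^\#$, and $D$ is generated by those of these stabilizers which have prime order.
\item[(c)] A pair $(G,V)$ of type $(D_1,\ldots,D_k)$ satisfies $\rho(G,V)=\prod_i|D_i'|/c(D_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The values of $|D'|$ are clear. We compute the stabilizers.

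The groups in $\cE_1$ have $4$, $6$ and $10$ noncentral involutions, respectively, and are generated by them. Each of these involutions is conjugate to its negative, so it fixes $2$, $4$ and $8$ nonzero vectors, respectively. Two of them anticommute unless they agree up to sign, and elements of order $4$ have square $-1$. Hence a subgroup not containing $-1$ has order at most $2$. Since $|U^\#|$ is $8$, $24$ and $80$, every $u\in U^\#$ has a stabilizer of order exactly $2$. In particular, there are $2$, $3$ and $5$ orbits on $U^\#$.

Next let $U=\GF(r^k)$, let $\sigma\colon x\mapsto x^r$, and let $N=\{u^{r-1}\mid u\in U^\#\}$ act by multiplication. For $(r,k)=(2,2),(5,2),(2,3),(4,3)$, the group $N\langle\sigma\rangle$ is $S_3$, $S_3\times C_2$ and the two members of $\cE_3$. In each case $\hat D\le\GF(r^k)^\times\langle\sigma\rangle$. The stabilizer of $u\in U^\#$ in the latter group has order $k$ and is generated by $x\mapsto u^{1-r}x^r$. These maps form the coset $\sigma N$, which generates $D$.

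For $r\in\{4,7\}$, the group $S_3\times C_{r-1}$ on $V(2,r)$ consists of the monomial matrices whose two nonzero entries multiply to a cube root of unity. A vector with two nonzero coordinates has a stabilizer of order $2$, and a vector with one has a stabilizer of order $3$. In $C_p\wr C_3$, the vectors with three, two and one nonzero coordinates have stabilizers of order $3$, $p$ and $p^2$. In all these monomial groups the stabilizers of prime order generate $D$. This proves (a) and (b).

In (c) we have $G'=\prod_iD_i'$ and $G\le\prod_i\hat D_i\times H$, where $H$ is the abelian completely reducible group induced on $V_0$. The stabilizer of $u_1+\cdots+u_k+v_0$ contains $\prod_iC_{D_i}(u_i)$. By (b), it equals this product if all $u_i\ne0$ and $v_0$ is full for $H$.
\end{proof}

The next two lemmas split basic groups off a linear group. The first develops an argument from the proof of \cite[Theorem 6.2]{Ke26}.

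\begin{lemma}\label{split}
In the situation of Lemma~\ref{product}, let $V$ be completely reducible and let $D\le\bar G\le\hat D$ for a basic group $D$ on $U$. If $C\cap G'=1$ and $\rho(G,V)<|D'|$, then $(G,V)$ has type $(D)$.
\end{lemma}

\begin{proof}
The hypotheses imply that $C\le Z(G)$, that $|G'|=|D'|$, and that $G$ has no regular orbit. Let $u\in U^\#$ be such that $|C_G(u):C|$ is prime, and let $w\in W$ satisfy $C_C(w)=1$. Then $C_G(u+w)$ is nontrivial and meets $C$ trivially. So $C_G(u)=C\,C_G(u+w)$, and this group stabilizes $w^C$.

By Lemma~\ref{exc}(b), the preimage $G_0$ of $D$ therefore stabilizes every regular $C$-orbit on $W$. Lemma~\ref{abelian} gives $G_0=C\times C_{G_0}(W)$, so we may identify $C_{G_0}(W)$ with $D$. Comparing orders, we get $G'=D'$. Hence $G$ induces an abelian group $H$ on $W$. Now $D\le G\le\hat D\times H=D\,Z(\hat D\times H)$, and so $G=DZ(G)$.
\end{proof}

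\begin{lemma}\label{rigid}
Let $G$ act faithfully on $V$ and let $N\nsg G$. Suppose that $(N,V)$ has type $(D_1,\ldots,D_k)$ with all $D_i\in\cE_1$, and that $G$ stabilizes every largest $N$-orbit. Then $G=D_1\times\cdots\times D_k\times G_1$, where $G_1$ acts trivially on all $U_i$ and leaves $V_0$ invariant.
\end{lemma}

\begin{proof}
As $\hat D_i=D_i$, we have $N=\prod_iD_i\times A$, where $A$ is abelian and trivial on all $U_i$. The largest $N$-orbits are the sets $O_1+\cdots+O_k+O_0$, where $O_i$ is any $D_i$-orbit on $U_i^\#$ and $O_0$ is a regular $A$-orbit on $V_0$.

Let $g\in G$. It fixes $V_0=C_V(N')$. It permutes the $U_i$, since these are the irreducible $N$-submodules on which $N'$ acts nontrivially. If $U_ig=U_j$ with $i\ne j$, then $O_ig=O_j$ for all choices of $O_i$ and $O_j$, which is absurd because there are at least two choices for $O_j$. So $g$ stabilizes each $U_i$ and each $O_i$.

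It remains to show that $g$ acts on $U=U_i$ as an element of $D=D_i$. A noncentral involution $t\in D$ generates $C_D(u)$ for some $u\in U^\#$. We have $ug=ud$ for some $d\in D$, so $t^g=t^d=\pm t$. Let $D_0$ be the subgroup $D_8$ if $D=D_8\circ C_4$, and let $D_0=D$ otherwise. Then $D_0$ is extraspecial, absolutely irreducible and generated by noncentral involutions. Thus $g$ normalizes $D_0$ and centralizes $D_0/D_0'$, so it induces an inner automorphism of $D_0$. Hence $g$ acts on $U$ as the product of an element of $D_0$ and a scalar. All scalars lie in $D$.
\end{proof}

\section{Nilpotent groups}\label{sec:nil}

The inequality in the following proposition is contained in \cite[Proposition 3.1]{Ke26}. We give a different proof, which also decides the case of equality.

\begin{proposition}\label{pgroup}
Let $p$ be odd, let $P$ be a nonabelian $p$-group, and let $V$ be a faithful completely reducible $P$-module. Then $\rho(P,V)\ge p$. If equality holds, then $|P'|=p$, or $p=3$ and $(P,V)$ has type $(C_3\wr C_3)$.
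\end{proposition}

\begin{proof}
First let $V$ be irreducible. Put $c=\min_v|C_P(v)|$, so that $\rho(P,V)=|P'|/c$. We may assume that $c>1$.

Choose a system of imprimitivity $V=V_1\oplus\cdots\oplus V_n$ with $n$ maximal. The stabilizer of $V_1$ induces a primitive $p$-group $Q$ on $V_1$. All abelian normal subgroups of $Q$ are cyclic and $p$ is odd, so $Q$ is cyclic, and it is semiregular on $V_1^\#$. Thus $n>1$ and $P\le Q\wr S$, where $S$ is the transitive group induced by $P$ on $\Omega=\{1,\ldots,n\}$. Put $B=P\cap Q^n$. For $\Delta\subseteq\Omega$, let $B(\Delta)$ consist of the elements of $B$ whose coordinates outside $\Delta$ are trivial. If $\Delta$ has trivial stabilizer in $S$, then $B(\Delta)$ is the stabilizer of any vector whose zero components are exactly those indexed by $\Delta$. So $|B(\Delta)|\ge c$ for such $\Delta$.

Let $x\in Z(S)$ have order $p$. Its cycles form a system of blocks of size $p$. By Theorem~\ref{Gluck}, there is a set $\Sigma$ of blocks whose stabilizer in $S$ fixes every block. Passing to the complement if necessary, we take $\Sigma\ne\emptyset$. Choose $\Delta$ to contain one point of each block in $\Sigma$ and two points of every other block. As $S$ is a $p$-group and $p\ge3$, the stabilizer of $\Delta$ in $S$ is trivial.

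The group $S$ acts on $B$ by permuting coordinates. Consider the homomorphism
\[
\delta\colon B\to B\cap P',\qquad y\mapsto y^{-1}y^x.
\]
Its kernel consists of the elements that are constant on blocks, so $\delta$ is injective on $B(\Delta)$. Hence $\delta(B)$ is a nontrivial $S$-invariant $p$-group, and it contains an element $z\ne1$ fixed by $S$. All coordinates of $z$ are nontrivial. On the other hand, an element of $\delta(B(\Delta))$ has at most two nontrivial coordinates in a block belonging to $\Sigma$. So $z\notin\delta(B(\Delta))$, whence $|\delta(B)|\ge pc$ and
\[
\rho(P,V)\ge p\,|S'|.
\]

Suppose that $\rho(P,V)=p$. Then $S$ is abelian, hence regular, and so $b=|B(\{1\})|\ge c\ge p$. The direct product $B_0=\prod_iB(\{i\})$ satisfies $B_0=B(\{1\})[B_0,P]$. Therefore $|P'|\ge b^{n-1}$ and $p\ge b^{n-2}$. As $n\ge p\ge3$, this gives $n=p=b=3$. If $u,w\in V_1^\#$ were in different $Q$-orbits, then $(u,w,w)$ would have trivial stabilizer. Thus $|V_1|=|Q|+1$. This is an even prime power not divisible by $8$, so $|V_1|=4$ and $P=C_3\wr C_3$ on $V(3,4)$.

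In general, write $V=U\oplus W$ with $U$ irreducible and $\bar P=P/C$ nonabelian, where $C=C_P(U)$. Lemma~\ref{product} and Theorem~\ref{KY}(a) give $\rho(P,V)\ge p$. If equality holds, then $\rho(\bar P,U)=p$, $\rho(C,W)=1$ and $C\cap P'=C'$. By the inequality just proved, $C$ is abelian. So $C\cap P'=1$ and $|P'|=|\bar P'|$. If this order exceeds $p$, then $\bar P=C_3\wr C_3$ on $V(3,4)$, and Lemma~\ref{split} applies.
\end{proof}

\begin{proposition}\label{nilpotent}
Let $p$ be a prime and let $(G,V)$ be admissible, where $G$ is nilpotent and nonabelian and $G/Z(G)$ is $p$-rough. Suppose that $\rho(G,V)\le p$. Then $G=P\times A$ for a $p$-group $P$ and an abelian $p'$-group $A$, and $\rho(G,V)=\rho(P,V)$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $\rho(G,V)=1$, $p=2$, and $(G,V)$ has type $(D_1,\ldots,D_k)$ with all $D_i\in\cE_1$.
\item[(b)] $\rho(G,V)=p$. If $p$ is odd, then $|G'|=p$, or $p=3$ and $(G,V)$ has type $(C_3\wr C_3)$.
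\end{itemize}
\end{proposition}

\begin{proof}
Let $Q$ be a nonabelian Sylow $q$-subgroup of $G$, so that $q\ge p$. Suppose that $q>p$. Choose an irreducible summand $U$ of $V$ on which $Q$ induces a nonabelian group $\bar Q$, and write $\bar G=G/C_G(U)=\bar Q\times\bar H$. Over the field $\End_G(U)$ we have $U=U_1\otimes U_2$, with faithful irreducible modules $U_1$ for $\bar Q$ and $U_2$ for $\bar H$; compare \cite[Proposition 3.1]{Ke26}. Since the two groups have coprime orders, the stabilizer of $u_1\otimes u_2\ne0$ is $C_{\bar Q}(u_1)\times C_{\bar H}(u_2)$. By Lemma~\ref{product}, Theorem~\ref{KY}(a) and Proposition~\ref{pgroup},
\[
\rho(G,V)\ge\rho(\bar G,U)\ge\rho(\bar Q,U_1)\rho(\bar H,U_2)\ge q,
\]
a contradiction. So $G=P\times A$ as stated.

Decompose $V$ into irreducible $G$-modules. Replacing a zero component of a vector by a nonzero one cannot enlarge its stabilizer. So some vector $v$ in a largest $P$-orbit has all its components nonzero. As $A$ is central, $C_A(v)=1$. Hence $M(G,V)=|A|\,M(P,V)$, and $\rho(G,V)=\rho(P,V)$ is a power of $p$. Now apply Theorem~\ref{KY}(a), Theorem~\ref{CK} and Proposition~\ref{pgroup}.
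\end{proof}

\section{Groups with components}\label{sec:comp}

For a nonabelian simple group $L$, let $\mu(L)$ be the least index of a proper subgroup. We use the following facts.

\begin{theorem}\label{simple}
Let $L$ be a nonabelian simple group.
\begin{itemize}
\item[(a)] {\rm\cite[Theorem A(4)]{BEJ22}} We have $\mu(L)^2<|L|$.
\item[(b)] {\rm\cite[Lemma 4]{HT24}} We have $\mu(L)>3|\Out(L)|$, unless $(L,\mu(L),|\Out(L)|)$ is one of $(A_5,5,2)$, $(A_6,6,4)$, $(\PSL(2,8),9,3)$ and $(\PSL(3,4),21,12)$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{AG89}}]\label{AG}
A permutation group $H$ of degree $m$ satisfies $|H:H'|\le2^{m-1}$.
\end{theorem}

An estimate similar to part (a) below is used in \cite{Ho24}. The transitive case of (b) follows \cite[Section 4]{KY20}.

\begin{lemma}\label{semisimple}
Let $S=L_1\times\cdots\times L_m$ with $m\ge1$ and all $L_i$ nonabelian simple, and put $\mu=\prod_i\mu(L_i)$.
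\begin{itemize}
\item[(a)] Every core-free subgroup $H$ of $S$ has index at least $\mu$.
\item[(b)] Every $K\le\Out(S)$ satisfies $|K:K'|\le\frac23\mu$. If $m\ge2$, then $|K:K'|\le\frac49\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, part (a) is clear and (b) follows from Theorem~\ref{simple}(b). Let $m\ge2$.

(a) Suppose that $H$ projects onto a proper subgroup of some $L_i$, and let $N$ be the product of the other factors. Then $H\cap N$ is core-free in $N$, so $|S:H|=|S:HN|\,|N:H\cap N|\ge\mu$. Otherwise $H$ is a subdirect product, and hence a direct product of full diagonal subgroups. Each diagonal involves at least two factors, because $H$ is core-free. So $|S:H|\ge|S|^{1/2}\ge\mu$ by Theorem~\ref{simple}(a).

(b) If $K$ is intransitive on the factors, then $K\le\Out(S_1)\times\Out(S_2)$ for a proper decomposition $S=S_1\times S_2$. Induction and \eqref{quot} give $|K:K'|\le(\frac23)^2\mu$.

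If $K$ is transitive, put $L=L_1$ and $Y=K\cap\Out(L)^m$, and choose $g\in K$ fixing no factor. An element of $C_Y(g)$ is determined by one coordinate from each cycle of $g$. There are $|Y:C_Y(g)|$ commutators $[y,g]$ with $y\in Y$, so
\[
|Y:Y\cap K'|\le|C_Y(g)|\le|\Out(L)|^{m/2}.
\]
Using \eqref{quot}, Theorem~\ref{AG}, and the bounds $|\Out(L)|\le\frac23\mu(L)$ and $\mu(L)\ge5$, we get
\[
|K:K'|\le2^{m-1}|\Out(L)|^{m/2}\le\frac12\Big(\frac{8}{3\mu(L)}\Big)^{m/2}\mu\le\frac4{15}\mu.\qedhere
\]
\end{proof}

\begin{proposition}\label{component}
If $(G,V)$ is admissible and $E(G)\ne1$, then $\rho(G,V)\ge9/4$.
\end{proposition}

\begin{proof}
Put $F=F(G)$, $E=E(G)$ and $S=E/Z(E)$, and let $m$ and $\mu$ be as in Lemma~\ref{semisimple}.

\smallskip\noindent\emph{(1) Some vector $v$ in a largest $F$-orbit is fixed by no component of $G$.} Let $R$ be the finite subring of $\End(V)$ generated by $E$, and let $J$ be its radical. Write $1=e_1+\cdots+e_l$ with primitive orthogonal idempotents $e_i\in R$. Since $F$ centralizes $R$, the decomposition $V=\bigoplus_iVe_i$ is $F$-invariant. Its summands are nonzero, so we can choose $v$ in a largest $F$-orbit with $ve_i\ne0$ for all $i$.

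The submodule $ve_iR$ of $vR$ is a nonzero quotient of $e_iR$, and so it maps onto the simple module $e_iR/e_iJ$. Thus every simple $R$-module is a composition factor of $vR$. Suppose that a component $L$ fixes $v$. As $L\nsg E$, it acts trivially on $vR$, and hence on all simple $R$-modules. Then $L$ lies in the nilpotent group $1+J$, which is impossible.

\smallskip\noindent\emph{(2) The number $n$ of $F$-orbits in $v^{FE}$ is at least $\mu$.} Since $Z(E)\le F$, the group $S$ permutes these orbits, and it does so transitively. The permutations of $v^F$ which commute with $F$ form a group isomorphic to $N_F(C_F(v))/C_F(v)$, which is nilpotent. A component stabilizing $v^F$ would therefore fix $v$. So by (1) the action of $S$ is faithful, and Lemma~\ref{semisimple}(a) applies.

\smallskip\noindent\emph{(3) Conclusion.} Let $K$ be the image of $G$ in $\Out(S)$, and let $n'$ be the number of $F$-orbits in $v^G$, a multiple of $n$. As $S$ is perfect, \eqref{quot} and Theorem~\ref{KY} give
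\[
|G:G'|\le|K:K'|\,|F:F'|\le|K:K'|\,|v^F|.
\]
Hence $\rho(G,V)\ge n'/|K:K'|\ge\mu/|K:K'|$. By Lemma~\ref{semisimple}(b) and Theorem~\ref{simple}(b), we are done unless $S$ is $\PSL(3,4)$ or $A_6$.

In the first case $\Out(S)\cong C_2\times S_3$, so $|K:K'|\le6$, while $\mu=21$. In the second case we may assume that $K=\Out(A_6)$ and $n'<9$. Then $n'=n=6$. So $G$ acts on six points on which $S$ is transitive, and therefore $G$ preserves an $S$-class of subgroups $A_5$. This is a contradiction, since $\Out(A_6)$ interchanges the two such classes.
\end{proof}

\section{Invariant regular orbits}\label{sec:inv}

Throughout this section, $(G,V)$ is admissible, $F=F(G)$ is abelian, and $G$ stabilizes every regular $F$-orbit on $V$. We denote the homogeneous components of $V_F$ by $V_1,\ldots,V_t$ and the corresponding fields by $E_1,\ldots,E_t$. It turns out that complete reducibility is automatic here.

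\begin{lemma}\label{auto}
The $G$-module $V$ is completely reducible. If it is irreducible, then each $V_j$ has dimension $1$ over $E_j$.
\end{lemma}

\begin{proof}
Let $g\in G$ and $V_ig=V_j$. For every full vector $v_1+\cdots+v_t$ we have $v_ig\in v_j^F$. If $i\ne j$, then we can vary $v_j$ while keeping $v_i$ fixed, so $F$ is transitive on $V_j^\#$. In this case $V_j$ has dimension $1$ over $E_j$, and the sum of its $G$-conjugates is an irreducible $G$-module. If instead $V_j$ is $G$-invariant, then the same relation shows that every $E_j$-line in $V_j$ is $G$-invariant. These lines are irreducible, and their sum is $V_j$.
\end{proof}

The formula in the next lemma appears, for even $r$, in the proof of \cite[Lemma 5.1]{Ke26}.

\begin{lemma}\label{galois}
Let $E=\GF(r^k)$ with $k\ge2$, and let $Y=\Gal(E/\GF(r))$. Then $[E^\times,Y,Y]$ has order
\[
e(r,k)=\frac{r^k-1}{(r-1)\gcd(k,r-1)}.
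\]
Moreover, $e(r,k)\ge2^k-1$ unless $(r,k)=(3,2)$.
\end{lemma}

\begin{proof}
The subgroup $N=[E^\times,Y]$ consists of the $(r-1)$-th powers and has order $1+r+\cdots+r^{k-1}\equiv k\pmod{r-1}$. So $[N,Y]=N^{r-1}$ has index $\gcd(k,r-1)$ in $N$.

The inequality is immediate if $r=2$ or $k\le3$. Let $k\ge4$. Then $e(3,k)\ge(3^k-1)/4\ge2^k-1$, and for $r\ge4$ we have $e(r,k)\ge r^{k-2}\ge2^k$.
\end{proof}

The groups $T$ and $B_j$ in the following proof were introduced in \cite[Proposition 5.2]{Ke26}.

\begin{proposition}\label{invariant}
Suppose in addition that $V$ is irreducible, that $F<G$, and that $p$ is a prime such that $G/Z(G)$ is $p$-rough and $\rho(G,V)\le p$. Assume that either $G/F$ is abelian, or $p=2$, $G/F\cong S_3$ and $|[F,G]|=4$. Then $D\le G\le\hat D$, where $D$ is a basic group on $V$ which belongs to $\cE_2\cup\cE_3$ or is $C_2\wr C_3$.
\end{proposition}

\begin{proof}
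Fix a full vector $v=v_1+\cdots+v_t$ and put $X=C_G(v)$. Then $G=F\rtimes X$, the group $X$ is transitive on the $V_j$, and
\[
\lambda:=\frac{|[F,X]|}{|X:X'|}=\frac{|F|}{|G:G'|}\le\rho(G,V)\le p.
\]
By Lemma~\ref{auto} we may identify $V_j$ with $E_j$ so that $v_j=1$. An element $x\in X$ with $V_ix=V_j$ then induces a field isomorphism $E_i\to E_j$. In particular, $X$ normalizes the group $T=\prod_jE_j^\times$, which contains $F$ and is regular on the full vectors.

Let $Y$ be the kernel of the action of $X$ on $\{V_1,\ldots,V_t\}$. It induces groups of field automorphisms of the same order $k$ on all $E_j$. Write $|E_j|=r^k$.

\smallskip\noindent\emph{(1) We have $[T,X]\le F$. If $k\ge2$, then $e(r,k)^t$ divides $|[F,X]|$.} For $\tau\in T$ and $x\in X$, the vector $v\tau^x=v\tau x$ lies in the $F$-orbit of $v\tau$. So $\tau^x\in\tau F$. Consequently $[F,X]$ contains $[T,Y,Y]=\prod_j[E_j^\times,Y,Y]$.

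\smallskip\noindent\emph{(2) Let $t\ge2$, let $B_j=C_F(v-v_j)$, and put $b=|B_1|$. Then $b>1$, the number $b^{t-1}$ divides $|[F,X]|$, and $\rho(G,V)\ge t\lambda/b$.} The vectors $v-v_j$ are conjugate under $X$ and lie in $t$ different $F$-orbits, each of size $|F|/b$. This gives the last claim. These orbits are not $G$-invariant, so they are not regular, and $b>1$. The group $B_j$ acts nontrivially only on $V_j$. Thus $B=B_1\cdots B_t$ is a direct product, and $B=B_1[B,X]$. Hence $b^{t-1}$ divides $|[B,X]|$.

\smallskip\noindent\emph{(3) $X$ is abelian.} Otherwise $X\cong S_3$, $|[F,X]|=4$ and $\lambda=p=2$. As $X$ is not cyclic, $t\ge2$. By (2), $t\le b$ and $b^{t-1}\le4$, so $t=2$. Then $k=|Y|=3$, and (1) gives $|[F,X]|\ge49$, a contradiction.

\smallskip
Now $Y$ is the stabilizer in $X$ of each $V_j$. An element of $Y$ which is trivial on one $V_j$ is trivial on all of them. So $|X|=kt$, $G'=[F,X]$ and $\lambda=|G'|/(kt)$. All prime divisors of $kt$ and of $|G'|$ are at least $p$.

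\smallskip\noindent\emph{(4) If $G'$ is a $q$-group for a prime $q$, then $q\nmid kt$.} The Sylow $q$-subgroup $X_q$ of $X$ then centralizes $O_{q'}(F)$. So $FX_q$ is a nilpotent normal subgroup of $G$, and $X_q=1$.

\smallskip\noindent\emph{(5) The case $t=1$.} Here $k\ge p$ and $e(r,k)\le|G'|\le pk$. By Lemma~\ref{galois} this excludes $k\ge5$, and also $k=4$, where $p=2$. By (1), $F$ contains the group $N$ of $(r-1)$-th powers in $E_1^\times$. Also $G'=F^{r-1}$.

If $k=3$, then $|G'|\le9$. This forces $r\in\{2,4\}$ and $|G'|=e(r,3)=7$, and then $F=N$. So $G\in\cE_3$.

If $k=2$, then $p=2$ and $|G'|\le4$, so $|G'|=3$ by (4). Since $e(r,2)$ divides $3$, we have $r\in\{2,5\}$. For $r=2$ we get $G=S_3$ on $V(2,2)$. For $r=5$ we get $|F|\in\{6,12\}$, and $G$ is $S_3\times C_2$ or $S_3\times C_4$ on $V(2,5)$.

\smallskip\noindent\emph{(6) If $t\ge2$, then $k=1$.} Suppose that $k\ge2$. If $(r,k)=(3,2)$, then $T$ is a $2$-group, contrary to (4). So (1) and Lemma~\ref{galois} give the contradiction
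\[
\lambda\ge\frac{(2^k-1)^t}{kt}\ge\frac{(2^k-1)^2}{2k}>k\ge p.
\]

\smallskip
From now on $t\ge2$ and $k=1$. We use the regular action of $X$ on the components to identify all $E_j$ with $\GF(r)$. Then $X$ consists of permutation matrices and $T$ is the diagonal group.

\smallskip\noindent\emph{(7) The case $t\ge3$.} By (2) we have $b\ge p$ and $p\ge|G'|/b\ge b^{t-2}$. So $t=3$, $b=p$ and $|G'|=p^2$. As $p\le t$, step (4) gives $p=2$. Thus $G'=[B,X]$ has exponent $2$. Let $x$ generate $X$, and let $\tau=\mathrm{diag}(a,1,1)\in T$. By (1), $G'$ contains $[\tau,x,x]$, whose diagonal entries are $a,a^{-2},a$ in some order. So $a^2=1$ for all $a\in\GF(r)^\times$. Since $b=2$, we get $r=3$, $F=T$ and $G=C_2\wr C_3$.

\smallskip\noindent\emph{(8) The case $t=2$.} Here $p=2$ and $|G'|\le4$, so $|G'|=b=3$ by (4) and (2). In particular, $3$ divides $r-1$. By (1), for all $a\in\GF(r)^\times$ we have $\mathrm{diag}(a,a^{-1})\in F$ and hence $\mathrm{diag}(a^2,a^{-2})\in G'$. So $r-1$ divides $6$, and $r\in\{4,7\}$. Moreover, $F=[T,X]B_1$ consists of the diagonal matrices whose determinant is a cube root of unity. Therefore $G=S_3\times C_{r-1}$ on $V(2,r)$.
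\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to put the pieces together for non-nilpotent groups.

\begin{theorem}\label{nonnil}
Let $p$ be a prime and let $(G,V)$ be admissible, where $G$ is not nilpotent and $G/Z(G)$ is $p$-rough. If $\rho(G,V)\le p$, then one of the following holds.
\begin{itemize}
\item[(a)] $p=2$, and $(G,V)$ has type $(D,D_1,\ldots,D_k)$, where $D\in\cE_2$ or $D=C_2\wr C_3$, $k\ge0$, and all $D_i\in\cE_1$.
\item[(b)] $p=3$, and $(G,V)$ has type $(D)$ with $D\in\cE_3$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to determine the type. Indeed, the types in (a) have $|G:Z(G)|$ even, and those in (b) have $|G:Z(G)|=21$ and $\rho(G,V)=7/3$.

We use induction on $|G||V|$. Together with Proposition~\ref{nilpotent} and Lemma~\ref{exc}, the induction hypothesis gives the following.
\begin{itemize}
\item[($\ast$)] Let $(H,W)$ be admissible with $H/Z(H)$ $p$-rough and $|H||W|<|G||V|$. If $\rho(H,W)<p$, then $H$ is abelian or $(H,W)$ is exceptional. If $\rho(H,W)<3/2$, then $H$ is nilpotent.
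\end{itemize}
Put $F=F(G)$.

\smallskip\noindent\emph{Step 1. We have $E(G)=1$ and $\rho(F,V)=1$, and $G$ stabilizes every largest $F$-orbit.} If $E(G)\ne1$, then $|G:Z(G)|$ is even, so $p=2$. This contradicts Proposition~\ref{component}. So $E(G)=1$. Let $X$ and $W$ be as in Lemma~\ref{fitting}, and put $\lambda=|W|/|X:X'|>1$. If a largest $F$-orbit has $f$ conjugates under $G$, then
\[
p\ge\rho(G,V)\ge f\cdot\rho(F,V)\cdot\lambda.
\]
Hence $f<p$, $\rho(F,V)<p$ and $\lambda\le p$. As $f$ divides $|G:F|$, we get $f=1$. By Proposition~\ref{nilpotent}, $\rho(F,V)=1$.

\smallskip\noindent\emph{Step 2. We may assume that $F$ is abelian and that $V$ is completely reducible.} If $F$ is nonabelian, then $p=2$, and Theorem~\ref{CK} and Lemma~\ref{rigid} give $G=D_1\times\cdots\times D_k\times G_1$ with $k\ge1$ and all $D_i\in\cE_1$. The pair $(G_1,V_0)$ is admissible, $G_1$ is not nilpotent, and $\rho(G_1,V_0)=\rho(G,V)$. So (a) follows by induction. If $F$ is abelian, then we are in the situation of Section~\ref{sec:inv}, and Lemma~\ref{auto} applies.

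\smallskip\noindent\emph{Step 3. The case that $V$ is reducible.} Write $V=U\oplus U'$, where $U$ is irreducible and $\bar G=G/C$ is not nilpotent, with $C=C_G(U)$. By Lemma~\ref{product} and Theorem~\ref{KY}(a), $\rho(\bar G,U)\le p$. By induction, $D\le\bar G\le\hat D$ with $D$ and $p$ as in (a) or (b). In each case Lemma~\ref{exc} shows that $\rho(\bar G,U)\ge3p/4$ and $|D'|>p$. So Lemma~\ref{product} gives
\[
\rho(C,U')\cdot|C\cap G':C'|\le\frac43.
\]
By ($\ast$), $C$ is nilpotent. Thus $C\le F$ is abelian, and $C\cap G'=C'=1$. By Lemma~\ref{split}, $(G,V)$ has type $(D)$.

\smallskip\noindent\emph{Step 4. The case that $V$ is irreducible.} We check the remaining hypothesis of Proposition~\ref{invariant}. Suppose that $X=G/F$ is nonabelian. We have $\rho(X,W)<\lambda\le p$ and $|X||W|\le|G|$, so $(X,W)$ is exceptional by ($\ast$). In particular, $|X||W|$ is even. Since $|W|=|[F,G]|$ divides $|G'|$, it follows that $p=2$.

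Thus $(X,W)$ has type $(D_1,\ldots,D_k)$ with $k\ge1$ and all $D_i\in\cE_1\cup\cE_2$. Write $W=U_1\oplus\cdots\oplus U_k\oplus W_0$ accordingly, and let $H$ be the abelian group induced on $W_0$. Then $X\le\prod_i\hat D_i\times H$ and $X'=\prod_iD_i'$, so
\[
2\ge\lambda\ge\frac{|W_0|}{|H|}\prod_{i=1}^k\frac{|U_i|}{|\hat D_i:D_i'|}.
\]
The first factor is at least $1$, and it exceeds $1$ if $W_0\ne0$. For the seven groups in $\cE_1\cup\cE_2$, in the order listed, $|U|/|\hat D:D'|$ equals
\[
\frac94,\quad\frac{25}8,\quad\frac{81}{16},\quad2,\quad\frac83,\quad\frac{25}8,\quad\frac{49}{12}.
\]
Hence $X\cong S_3$ and $|[F,G]|=|W|=4$. So Proposition~\ref{invariant} applies whether or not $X$ is abelian, and it completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\rho(G,V)<p$, then $(G,V)$ is exceptional by Proposition~\ref{nilpotent} and Theorem~\ref{nonnil}, since the types involving $C_2\wr C_3$ there have $\rho(G,V)=2$. The values of $|G:G'|$ for exceptional pairs are given by Lemma~\ref{exc}.
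\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Abelian admissible pairs have $\rho(G,V)=1$. A member $D_i$ of $\cE_1$ occurring in the type of $(G,V)$ is a direct factor of $G$, because $\hat D_i=D_i$. The assertions now follow from Theorem~\ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Part (b) follows from Theorem~\ref{nonnil} and Lemma~\ref{exc}. Let $p$ be odd. If $\rho(G,V)=p$, then the same two results show that $G$ is nilpotent, and Proposition~\ref{nilpotent} gives the stated alternatives. Conversely, a pair of type $(C_3\wr C_3)$ has $\rho(G,V)=3$. If $|G'|=p$, then $(G,V)$ is not exceptional, so $p\le\rho(G,V)\le|G'|=p$.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples explain the form of our statements.

\begin{example}
Some hypothesis on $V$ is necessary. Let $Q\le\GL(2n,s)$ consist of all block matrices $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$ with blocks of size $n$. Then $Q$ is abelian of order $s^{n^2}$, and its orbits have size at most $s^n$. The direct product of $Q$ with a fixed nonabelian linear group, acting on the direct sum of the two modules, has $\rho\to0$ as $n\to\infty$.
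\end{example}

\begin{example}
In contrast to \cite{CK24b,Ke26}, an exceptional group need not be the direct product of the groups it induces on the $U_i$ and on $V_0$. Let $G=S_3\times C_4$ act on $V(2,5)\oplus V(1,5)$, where on the second summand $S_3$ acts trivially and a generator of $C_4$ acts as $-1$. This pair has type $(S_3\times C_2)$, with $M=12$ and $|G:G'|=8$. However, $G$ is faithful on the first summand and nontrivial on the second.
\end{example}

\begin{example}\label{ex:two}
For $k\ge2$, let $G$ be the subgroup of elements of determinant $1$ in $D_8^k$, acting on $V(2,3)^k$. It has index $2$ and contains $C_4^k$, so $M=4^k$. Also $G'=C_2^k$, and hence $|G:G'|=2^{2k-1}=M/2$. The $k$ summands are pairwise non-isomorphic, and $G$ induces the full group $D_8^j$ on any $j<k$ of them. So $G$ is not a direct product of linear groups acting on two nonzero complementary submodules.
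\end{example}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thmC} leaves one case of equality open. By Example~\ref{ex:two}, its solution cannot be a finite list of direct factors.

\begin{question}
Which completely reducible linear $2$-groups satisfy $|G:G'|=M/2$?
\end{question}

Corollary~\ref{corB} lists the values of $\rho$ below $2$. Between $2$ and $3$ we find $9/4$, $7/3$, $5/2$ and $8/3$. They are attained by $S_3\times S_3$ on $V(2,2)^2$, by $C_7\rtimes C_3$ on $V(3,2)$, by $D_{10}$ on $V(4,2)$, and by $\mathrm{SL}(2,3)$ on $V(2,3)$.

\begin{question}
Does $\rho$ take any other value in the interval $(2,3)$ on admissible pairs?
\end{question}

Finally, Proposition~\ref{component}, Lemma~\ref{fitting} and induction give $\rho(G,V)\ge9/4$ for every admissible pair with $G$ nonsolvable. The group $S_5$, acting on the vectors of even weight in $V(5,2)$, has $\rho=5$.

\begin{question}
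Is $|G:G'|\le M/5$ for every admissible pair with $G$ nonsolvable?
\end{question}

\end{document}
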